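\documentclass[11pt,leqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\lp}{\bigcirc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\stm}[2]{\begin{equation}\label{#1}\parbox{0.88\textwidth}{#2}\end{equation}}
\newenvironment{conds}{\begin{enumerate}\setlength{\itemsep}{0pt}%
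\renewcommand{\labelenumi}{\rm(\roman{enumi})}}{\end{enumerate}}

\begin{document}

\begin{center}
{\large\bf CONNECTION MATRICES AND LIE SUPERALGEBRA WEIGHT SYSTEMS\\[1mm]
FOR ONE-LOOP AND MULTILOOP CHORD DIAGRAMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
A weight system on multiloop chord diagrams comes from a finite-dimensional representation of a
metrized Lie superalgebra if and only if its $k$-th connection matrix has rank less than $k!$ for at
least one $k$. The bound $k!$ is optimal.

We prove rank criteria of the same kind for ordinary, one-loop, chord diagrams. They single out the
weight systems of simple modules, and those of finite-dimensional simple modules. We also show that an
irreducible faithful representation of a metrized Lie algebra is determined by its one-loop weight
system, and a completely reducible one by its multiloop weight system. This answers two questions of
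Schrijver.}

\section{Introduction}

We first state the results, for readers acquainted with weight systems (see \cite{CDM}).
Definitions follow in Section~\ref{prel}.

Schrijver \cite{S} proved that a weight system $f$ on multiloop chord diagrams comes from a
representation of a metrized Lie algebra if and only if
\begin{equation}\label{old}
f(\lp)\ge0\quad\text{and}\quad\rank(M_{f,k})\le f(\lp)^{2k}\ \text{ for all }k.
\end{equation}
Here $\lp$ is the loop without chords and $M_{f,k}$ is the $k$-th connection matrix.\footnote{The arXiv
version of \cite{S} requires only $f(\lp)\in\mathbb R$. Nonnegativity is needed, as
$f(C)=(-1)^{\text{number of loops of }C}$ shows.}
He asked what remains true for one-loop diagrams, and whether the Lie algebra and the representation
are unique. We sharpen the theorem and answer both questions.

For a weight system $f$ on multiloop diagrams we show (Theorem~\ref{multi}):
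\stm{A}{$f$ comes from a finite-dimensional representation of a metrized Lie superalgebra if and only
if $\rank(M_{f,k})<k!$ for at least one $k$.}
So the ranks are either exponentially bounded, or at least $k!$ for every $k$.
The bound cannot be raised. For $t\notin\mathbb Z$, the weight system
$f(C)=t^{\text{number of loops of }C}$ has $\rank(M_{f,k})\le k!$ for all $k$, since a row depends, up
to a scalar, only on a permutation. But $f(\lp)=t$ is not a superdimension.
It also follows that \eqref{old} needs to be checked for one value of $k$ only, depending on $f(\lp)$.

Our main results concern one-loop diagrams. Here a simple module $L$ of a metrized Lie superalgebra
$\g$ gives a weight system $\psi_\g^L$, normalized to be multiplicative under connected sum.
Such a weight system is in general not visible on multiloop diagrams. The module may be
infinite-dimensional. It may also have superdimension $0$, and then all nonempty multiloop diagrams
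get value $0$; this happens for the Alexander--Conway weight system, which comes from $\gl(1|1)$
\cite{FKV}.

A one-loop diagram can be cut in two ways. Cutting out $k$ chords gives a connection matrix $N_{f,k}$
with $(2k-1)!!=1\cdot3\cdots(2k-1)$ columns. Cutting the loop gives a matrix $M^\circ_{f,k}$, all of
whose entries are one-loop entries of $M_{f,k}$. For a multiplicative weight system $f$ on one-loop
diagrams we prove (Theorems~\ref{one} and~\ref{fin}):
\stm{B}{$f=\psi_\g^L$ for some metrized Lie superalgebra $\g$ and simple module $L$ if and only if
$\rank(N_{f,k})<(2k-1)!!$ for at least one $k$;}
\stm{Cc}{$L$ can be taken finite-dimensional if and only if $\rank(M^\circ_{f,k})<(k-1)!$ for at least
one $k$;}
\stm{D}{one can take an ordinary Lie algebra $\g$ and $\dim L\le n$ if and only if $f$ satisfies the
standard polynomial identity of degree $2n$.}
The bound in \eqref{B} is again optimal. In \eqref{A} the growth rate of the ranks gives the least
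dimension of the representation, and in \eqref{B} it gives the least dimension of $\g$.
Uniqueness is Theorem~\ref{uniq}. Kodiyalam and Raghavan \cite{KR} had obtained it for adjoint
representations of semisimple Lie algebras with the Killing form.

The work closest to \eqref{A} is that of Whistler \cite{Wh}, who proved the conjecture of Regts and
Sevenster on graph parameters with exponentially bounded edge-connection rank, and determined the growth
rate. He combines a trace argument of Schrijver with Deligne's theorem \cite{De}, and our proof of
\eqref{A} follows this route. What is added is that one value of $k$ and the optimal bound suffice, and
a description of the Lie superalgebras that are needed. Factorial growth conditions occur in
Etingof and Penneys \cite{EP}, and related results on non-abelian tensor categories are in O'Sullivan
\cite{OS}.

We know of no earlier version of \eqref{B}--\eqref{D}. That route is not available for them, because
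$f$ assigns no value to a diagram with two loops. Instead we prove a Nullstellensatz for a
noncommutative algebra of diagrams, and find the Casimir tensor in one of its simple modules.
Two ideas are borrowed. The use of long rows and columns in Claim~\ref{null} comes from
\cite{De}. Claim~\ref{mart} is a super version of a lemma of Martindale \cite{Ma}, which is also the
tool behind Razmyslov's rank theorem \cite{Ra}.

We do not know whether $(k-1)!$ in \eqref{Cc} can be raised to $k!$, and we do not treat uniqueness for
superalgebras.

\section{Preliminaries}\label{prel}

\head{Superalgebras}
The ground field is $\C$. We write $|v|$ for the parity of a homogeneous vector, and $\dim$ and $\sdim$
for the sum and the difference of the even and odd dimensions. Permutations of tensor factors, and
multiplication in tensor products, follow the Koszul sign rule. Subspaces, ideals and modules are
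$\mathbb Z/2$-graded, and associative algebras have a unit. We use Dixmier's form of Schur's lemma: an
even endomorphism of a simple module of countable dimension is a scalar.

Lie superalgebras are finite-dimensional. A Lie superalgebra $\g$ is \emph{metrized} if it carries a
nondegenerate even supersymmetric invariant bilinear form. The inverse of this form is the
\emph{Casimir tensor} in $\g\otimes\g$.

For an associative superalgebra $U$, let $S^2(U)$ be the space of even supersymmetric tensors in
$U\otimes U$. The \emph{support} of $R\in S^2(U)$ is the least subspace $\g$ with $R\in\g\otimes\g$.
The following observation goes back to Bar-Natan \cite{BN}:
\stm{BN}{if $[x\otimes1+1\otimes x,R]=0$ for each $x$ in the support $\g$ of $R$, then $\g$ is a
metrized Lie superalgebra with Casimir tensor $R$.}
Indeed, reducing the first tensor factor modulo $\g$ gives $[x,\g]\subseteq\g$. The hypothesis then says
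that $R$, which is nondegenerate on $\g$, is invariant.

For a super vector space $V$ of dimension $d$, let $\beta_k(V)$ be the dimension of the image of
$\C S_k$ in $\End(V^{\otimes k})$. Then
\begin{equation}\label{beta}
\beta_k(V)\ge d^{2k}/(k+1)^{d^2}.
\end{equation}
To see this, let the irreducible constituents of $V^{\otimes k}$ have dimensions $d_\lambda$ and
multiplicities $m_\lambda$. Then $d^k=\sum d_\lambda m_\lambda$ and $\beta_k(V)=\sum d_\lambda^2$, while
$\sum m_\lambda^2=\dim(\End(V)^{\otimes k})^{S_k}\le(k+1)^{d^2}$. Now apply the Cauchy--Schwarz
inequality.

\head{Multiloop diagrams and tangles}
A \emph{multiloop chord diagram} consists of finitely many oriented circles, called \emph{loops}, on
which finitely many points are joined in pairs by \emph{chords}. A function $f$ on diagrams satisfies the
\emph{4T relations} if the following holds for each chord $c$ and each end $y$ of another chord: the
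sum of the two values of $f$ with $y$ moved just before an end of $c$ equals the sum of the two values
with $y$ moved just after an end of $c$. A \emph{multiloop weight system} is a function that satisfies
the 4T relations, $f(\emptyset)=1$, and $f(C\sqcup D)=f(C)f(D)$.

A \emph{$k$-tangle} is defined like a diagram, but has in addition $k$ oriented intervals, called
\emph{strands}, which may carry chord ends. Their initial points are numbered $1,\dots,k$, and so are
their terminal points. For $k$-tangles $S,T$, the diagram $S\cdot T$ is made by gluing terminal point
$i$ of each to initial point $i$ of the other, for all $i$. The matrix $M_{f,k}$ has entries
$f(S\cdot T)$.

Let $V$ be a finite-dimensional super vector space and $R\in S^2(\gl(V))$. Place $R$ at each chord,
multiply along the loops and strands, and take the supertrace on each loop. This gives the
\emph{partition function} $p_R(C)\in\C$ of a diagram, and an element
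$\widehat p_R(S)\in\End(V^{\otimes k})$ for each $k$-tangle $S$. One has
\begin{equation}\label{str}
p_R(S\cdot T)=\str(\widehat p_R(S)\widehat p_R(T)).
\end{equation}
If $V$ is a $\g$-module and $R$ is the image of the Casimir tensor, then $\varphi_\g^V:=p_R$ is a
multiloop weight system.

\head{One-loop diagrams and words}
A \emph{word} is a finite sequence of letters of two kinds. A \emph{chord letter} occurs exactly twice,
and its name is immaterial. A \emph{leg} occurs once and has its own name. Words are multiplied by
concatenation, the factors being given disjoint sets of letters. To \emph{contract} two legs is to
replace both by one new chord letter. We write $\kappa_M$ for contraction along a matching $M$ of legs.

A word without legs, read cyclically, is a one-loop chord diagram. A \emph{one-loop weight system} is a
function $f$ on these diagrams that satisfies the 4T relations and is multiplicative: it has value $1$
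on the empty word, and $f(CD)=f(C)f(D)$.

Let $\g$ be a metrized Lie superalgebra. Placing the Casimir tensor at each chord of $C$ and multiplying
gives an even central element $w_\g(C)$ of the enveloping algebra $U(\g)$ (see \cite{CDM,FKV}).
On a simple module $L$ it acts as a scalar $\psi_\g^L(C)$, and $\psi_\g^L$ is a one-loop weight system.
For finite-dimensional $V$, the restriction of $\varphi_\g^V$ to one-loop diagrams is the sum of
$\sdim(L)\psi_\g^L$ over the composition factors $L$ of $V$.

\head{One-loop connection matrices}
Let $\MM_k$ be the set of perfect matchings of $\{1,\dots,2k\}$. The matrix $N_{f,k}$ has a row for each
word $S$ with legs $1,\dots,2k$, a column for each $M\in\MM_k$, and entries $f(\kappa_MS)$.

The strands of a $k$-tangle define a permutation in $S_k$. For $k\ge1$, the matrix $M^\circ_{f,k}$ has
entries $f(S\cdot T)$, where $S$ and $T$ range over the $k$-tangles without loops whose permutations
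are, respectively, the identity and a $k$-cycle. Each such $S\cdot T$ has one loop.

Let $h=\sum_{\pi\in S_m}\alpha_\pi t_{\pi(1)}\cdots t_{\pi(m)}$ be a multilinear polynomial in
noncommuting variables. We say that $f$ \emph{satisfies} $h$ if
\[
\sum_{\pi\in S_m}\alpha_\pi f\big(\kappa_M(u_0u_{\pi(1)}\cdots u_{\pi(m)})\big)=0
\]
for all words $u_0,\dots,u_m$ and all perfect matchings $M$ of their legs. The \emph{standard identity}
of degree $m$ is the case $\alpha_\pi=\sgn(\pi)$.

\section{Theorem and proof for multiloop diagrams}

\begin{theorem}\label{multi}
For a multiloop weight system $f$, the following are equivalent:
\begin{conds}
\item $f=\varphi_\g^V$, where $V$ is faithful and completely reducible, and $\g$ is the direct sum of a
reductive Lie algebra and of Lie superalgebras of the form $\osp(1|2r)$;
\item $f=\varphi_\g^V$ for some metrized Lie superalgebra $\g$ and finite-dimensional module $V$;
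\item $f=p_R$ for some finite-dimensional super vector space $V$ and $R\in S^2(\gl(V))$;
\item $\rank(M_{f,k})<k!$ for some $k$.
\end{conds}
In that case, $\lim_{k\to\infty}\rank(M_{f,k})^{1/2k}$ is the least possible $\dim V$ in each of
{\rm(i)--(iii)}.
\end{theorem}

\noindent{\bf Proof.}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii). By \eqref{str}, (iii) gives
$\rank(M_{f,k})\le(\dim V)^{2k}$, and hence (iv). Assume (iv).

Consider the category whose objects are finite sequences of signs, and whose morphisms are linear
combinations of tangles with the corresponding oriented boundary points. Divide out the morphisms all of
whose closures have $f$-value $0$, and adjoin finite direct sums and direct summands.
This gives a rigid symmetric monoidal category $\DD$, generated by one object $X$. We have
$\End(\mathbf 1)=\C$, a closed diagram $C$ is the scalar $f(C)$, and
$\dim\End(X^{\otimes k})=\rank(M_{f,k})$. By construction, the trace pairing between $\Hom(Y,Z)$ and
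$\Hom(Z,Y)$ is nondegenerate for all objects $Y,Z$.

By (iv), the homomorphism $\C S_k\to\End(X^{\otimes k})$ has a nonzero kernel for some $k$. This kernel
contains the central idempotent $e_\lambda$ of some partition $\lambda$. So a Schur functor annihilates
$X$. That property passes to duals, sums, summands and tensor products \cite[\S1]{De}. Hence each
object of $\DD$ is annihilated by some Schur functor.

\begin{claim}
For each object $Y$, the algebra $\End(Y)$ is finite-dimensional and semisimple.
\end{claim}

\begin{proof}
Suppose that $\dim\Hom(\mathbf 1,Z)\ge n$. By nondegeneracy, $\mathbf 1^{\oplus n}$ is a summand of $Z$.
So a Schur functor annihilating $Z$ annihilates $\C^n$, which bounds $n$. Taking $Z=Y^*\otimes Y$ shows
that $\End(Y)$ is finite-dimensional.

Next we use Schrijver's trace argument. Suppose that $x\in\End(Y)$ is nilpotent with $\tr(x)\ne0$.
Passing to a power of $x$, we may assume that $\tr(x^j)=0$ for all $j\ge2$. Then
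$\tr(\sigma x^{\otimes m})=0$ for each $\sigma\ne1$ in $S_m$. Choose $e_\lambda\in\C S_m$ vanishing on
$Y^{\otimes m}$. The identity permutation has a nonzero coefficient $\alpha$ in $e_\lambda$, and we get
the contradiction $0=\tr(e_\lambda x^{\otimes m})=\alpha\tr(x)^m$.

So nilpotent endomorphisms have trace $0$. If $x$ is in the radical of $\End(Y)$, then $\tr(xy)=0$ for
all $y$, and so $x=0$.
\end{proof}

Hence $\DD$ is semisimple abelian \cite[Lemma~2]{Ja}. Deligne's theorem \cite[0.5, 0.6]{De} says that
a finitely generated rigid symmetric abelian tensor category with $\End(\mathbf 1)=\C$, in which each
object is annihilated by a Schur functor, is the category $\mathrm{Rep}(G,\varepsilon)$ of an affine
algebraic supergroup $G$. Here $G$ is the group of tensor automorphisms of a faithful symmetric tensor
functor $\omega$ to finite-dimensional super vector spaces.

Put $V:=\omega(X)$, and let $R\in S^2(\gl(V))$ be the image of the 2-tangle with a single chord between
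its strands. Then $f=p_R$. The 4T relations give $[R_{12},R_{13}+R_{23}]=0$. Applying linear forms to the
third factor, we obtain the hypothesis of \eqref{BN}. So the support $\g\subseteq\gl(V)$ of $R$ is a
metrized Lie superalgebra, and $f=\varphi_\g^V$.

As $R$ is $\g$-invariant, the action of $\g$ on tensor products of $V$ and $V^*$ commutes with the
images of all morphisms of $\DD$. So $\g$ acts by tensor derivations of $\omega$, that is,
$\g\subseteq\Lie(G)$. As $R$ is $G$-invariant, $\g$ is an ideal of $\Lie(G)$.
Since $\DD$ is semisimple, $V$ is completely reducible under $\Lie(G)$, and $\Lie(G)$ is the direct sum
of its center and of simple ideals, each a Lie algebra or some $\osp(1|2r)$ \cite[Theorem~2]{We}.
The center is even, because an odd central element has square $0$ and so kills every simple module.
These properties pass to the ideal $\g$, which proves (i).

Finally, $\C S_k\to\End(V^{\otimes k})$ factors through $\End(X^{\otimes k})$. So
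\begin{equation}\label{low}
\rank(M_{f,k})\ge\beta_k(V)\quad\text{for all }k.
\end{equation}
With \eqref{beta} and the upper bound above, this gives the last assertion. \qed

\begin{corollary}
Let $f$ be a multiloop weight system with $n:=f(\lp)\ge0$. Fix any $k$ such that $k!>n^{2k}$ and
$(n+2)^{2k}>(k+1)^{(n+2)^2}n^{2k}$. Then $f$ comes from a representation of an ordinary metrized Lie
algebra if and only if $\rank(M_{f,k})\le n^{2k}$ for this $k$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{str}. Conversely, Theorem~\ref{multi} applies, and the module $V$ built in
its proof has $\sdim V=n$. If $V$ had a nonzero odd part, it would have a subspace of dimension $n+2$.
Then \eqref{low} and \eqref{beta} would give $\rank(M_{f,k})>n^{2k}$. So $V$ is even, and hence so is
$\g\subseteq\gl(V)$.
\end{proof}

For large $n$ one can take $k$ of order $n^3\log n$.

\section{Theorem and proof for one-loop diagrams}\label{secone}

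\begin{theorem}\label{one}
For a one-loop weight system $f$, the following are equivalent:
\begin{conds}
\item $f=\psi_\g^L$ for some metrized Lie superalgebra $\g$ and simple module $L$, possibly of infinite
dimension;
\item $f=\chi\circ w_\g$ for some metrized Lie superalgebra $\g$ and linear function $\chi$ on $U(\g)$;
\item there exists $r$ with $\rank(N_{f,k})\le r^k$ for all $k$;
\item $\rank(N_{f,k})<(2k-1)!!$ for some $k$.
\end{conds}
In that case, $\lim_{k\to\infty}\rank(N_{f,k})^{1/2k}$ is the least possible $\dim\g$ in each of
{\rm(i)} and {\rm(ii)}.
\end{theorem}

The value $(2k-1)!!$ can be attained for all $k$. Let $f(C):=1$ if no two chords of $C$ cross, and
$f(C):=0$ otherwise. This is a one-loop weight system, being the limit for $n\to\infty$ of that of the
standard module of $\gl(n)$, with metric $n\tr(xy)$. For $M\in\MM_k$, take the product over
$\{i,j\}\in M$ of the words $c\,y_iy_j\,c$, where $c$ is a chord letter and $y_i,y_j$ are the legs $i,j$.
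These rows form an identity submatrix of $N_{f,k}$.

\medskip\noindent{\bf Proof.}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are clear. Assume (ii), and let $R$ be
the Casimir tensor. For $M\in\MM_k$, let $M(R)\in\g^{\otimes2k}$ have a copy of $R$ on each pair of $M$.
Column $M$ of $N_{f,k}$ depends linearly on $M(R)$. So
\begin{equation}\label{up}
\rank(N_{f,k})\le(\dim\g)^{2k},
\end{equation}
which gives (iii). From now on we assume (iv), and we derive (i).

\head{Null elements}
We admit in words a third kind of letter, the \emph{gap} $z$, which may occur any number of times.
Let $g$ be a linear combination of words that have the same legs and the same number $n$ of gaps.
A \emph{closure} of $g$ is obtained by choosing gap-free words $u_0,\dots,u_n$, replacing the $i$-th gap
of each term by $u_i$, appending $u_0$, and contracting all legs along a perfect matching.
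Call $g$ \emph{null} if $f$ vanishes on all its closures.

Null elements stay null when we multiply by a word on either side, rename legs, contract two legs, or
\emph{fill} the $i$-th gap with a word, which may itself have gaps. The empty word $1$ is not null.
By multiplicativity and by the 4T relations, respectively, the elements
\begin{equation}\label{rels}
C-f(C)1\qquad\text{and}\qquad yczc-cyzc+czyc-czcy
\end{equation}
are null. Here $C$ is a word without legs and gaps, $y$ is a leg, and $c$ is a chord letter.

\begin{claim}\label{schur}
There exist $m$ and a nonzero $\gamma\in\C S_m$ such that applying $\gamma$ to any $m$ legs of any word
gives a null element.
\end{claim}

\begin{proof}
Let $\KK_j\subseteq\C\MM_j$ be the kernel of $N_{f,j}$. It is an $S_{2j}$-submodule, and adjoining a
pair to all matchings maps $\KK_j$ into $\KK_{j+1}$. The module $\C\MM_j$ is the multiplicity-free sum
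of the irreducible modules $S^{2\nu}$, for $\nu$ a partition of $j$. By the theorem of Abeasis
\cite{Ab} on invariant ideals in the symmetric algebra of a symmetric square, taken in multilinear
degree, the modules generated from $S^{2\nu}$ by adjoining pairs contain $S^{2\nu'}$ for each
$\nu'\supseteq\nu$.

By (iv), $S^{2\nu}\subseteq\KK_k$ for some $k$ and $\nu$. Take $m:=2k$ and $\gamma:=e_{2\nu}$.
Any closure in question is obtained by contracting a gap-free word along $\gamma M$, for some $j$ and
$M\in\MM_j$. By the branching rule, $\gamma M$ has components only in the $S^{2\nu'}$ with
$\nu'\supseteq\nu$. So $\gamma M\in\KK_j$.
\end{proof}

\head{The algebra of words}
Let $G_k$ be the span of the words with legs $1,\dots,k$, modulo the span of the null elements. Let $W$
be a super vector space whose even and odd parts both have countably infinite dimension. Define
\[
A_k:=\bigoplus_{l\ge0}G_{k+l}\otimes_{S_l}W^{\otimes l},\qquad A:=\bigoplus_{k\ge 0}A_k,\qquad B:=A_0,
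\]
where $S_l$ permutes the last $l$ legs. So $g\otimes\eta\in A_k$ is a word in which the tensor factors
of $\eta$ have been put into $l$ legs, while $k$ legs remain free. Its parity is that of $\eta$.
From now on, the legs of an element of $A$ are its free legs.

With the product $(g\otimes\eta)(g'\otimes\eta'):=gg'\otimes(\eta\otimes\eta')$, the space $A$ is a
superalgebra, and $B$ is a nonzero subalgebra of countable dimension. Both are also graded by the
number of gaps. Renaming legs, contracting legs and filling gaps are well defined on $A$.

Putting $x\in W$ into a designated leg of $a=g\otimes\eta$ gives $a[x]:=g\otimes(\eta\otimes x)$.
For homogeneous elements we have $(ab)[x]=a\,b[x]$ if the leg belongs to $b$, and
$(ab)[x]=(-1)^{|x||b|}a[x]\,b$ if it belongs to $a$. Likewise, putting $\xi\in W^{\otimes k}$ into the
legs of $a\in A_k$ gives a \emph{value} $a(\xi)\in B$. We write $y\in A_1$ for the word that consists of
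one leg, and abbreviate $y(x)\in B$ to $x$. In this way $W$ acts on each $B$-module.

Let $\NN_k$ be the set of $a\in A_k$ all of whose values annihilate all simple $B$-modules. Then
$\NN:=\bigoplus_k\NN_k$ is an ideal of $A$. The next claim is our Nullstellensatz.

\begin{claim}\label{null}
$\NN$ is closed under contraction of legs.
\end{claim}

\begin{proof}
The automorphisms $z\mapsto\alpha z$ $(\alpha\ne0)$ of $B$ permute the simple modules. So $\NN$ is graded
by the number of gaps. Let $a\in A_k$ be homogeneous both in parity and in the number of gaps. We show:
\begin{equation}\label{nil}
a\in\NN\iff az\text{ is nilpotent}.
\end{equation}
This suffices: if $a'$ is a contraction of $a$, then $(a'z)^n$ is a contraction of $(az)^n$.

Suppose that $(az)^n=0$, and let $b=a(\xi)$ with $\xi$ homogeneous. Then $(bz)^n=0$. Filling gaps gives
$bu_1bu_2\cdots bu_n=0$ for all homogeneous $u_i\in B$. So $b$ generates a nilpotent ideal, and hence
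annihilates all simple modules.

For the converse, let $a\in\NN_k$ and use induction on $k$. First let $k=0$, and suppose that the even
element $t:=(az)^2$ is not nilpotent. As $t$ is homogeneous of positive degree in the gaps, $1-t$ has no
left inverse in $B$. So $1-t$ lies in a maximal left ideal. The quotient by this ideal is a simple
module that $t$ does not annihilate, a contradiction.

Now let $k>0$, and designate one leg of $a$. Fix a homogeneous basis of $W$, and choose an even basis
vector $x$ and an odd basis vector $x'$ that do not occur in $a$. By induction,
$(a[x]z)^n=(a[x']z)^n=0$ for some $n\ge1$. Up to sign, these elements arise from $(az)^n$ by putting $x$,
respectively $x'$, into its $n$ designated legs. Since $x$ and $x'$ do not occur in $a$, the definition
of $A$ shows that both symmetrizing and antisymmetrizing these $n$ legs annihilate $(az)^n$.

Put $N:=n^2$. Fill the gaps that follow the $n$ factors $a$ with elements of the form $z(az)^j$, and
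multiply on the left by a power of $az$. It follows that $(az)^N$ is annihilated by the symmetrizer and
by the antisymmetrizer of \emph{any} $n$ of its $N$ designated legs. These elements of $\C S_N$ are
permuted by conjugation, so the left ideal they generate is two-sided. Every Young diagram with $N$
boxes has a row or a column of length at least $n$. So this ideal contains a Young symmetrizer of every
shape, and equals $\C S_N$. Hence $(az)^N=0$.
\end{proof}

\head{Simple modules}
Let $L$ be a simple $B$-module. We often use that, for homogeneous $p,q\in B$ with $pL\ne0$ and
$qL\ne0$, there is a homogeneous $u\in B$ with $puqL\ne0$. For a finite-dimensional super vector space
$E$, we make $\Hom(E,B)$ a $B$-bimodule by $(bmb')(e):=(-1)^{|b'||e|}b\,m(e)\,b'$.
For $E\subseteq W^{\otimes k}$, taking values is a bimodule map $A_k\to\Hom(E,B)$.

\begin{claim}\label{mart}
Let $P\subseteq\Hom(E,B)$ be a sub-bimodule such that $P(e)L\ne0$ for each nonzero homogeneous $e\in E$.
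Then there is a homogeneous $s\in B$ with $sL\ne0$ such that $P$ contains the map $e\mapsto\phi(e)s$ for
each $\phi\in E^*$.
\end{claim}

\begin{proof}
We use induction on $\dim E$, taking $s=1$ if $E=0$. Write $E=E'\oplus\C e$ with $e$ homogeneous, and put
$P':=\{m\in P\mid m(e)=0\}$. Fix a homogeneous $m\in P$ such that $p:=m(e)$ satisfies $pL\ne0$.

We first show that $P'\subseteq\Hom(E',B)$ satisfies the hypothesis. Suppose that $P'(e')L=0$ for some
nonzero homogeneous $e'\in E'$, and put $q:=m(e')$. Take homogeneous $m'\in P$ and $u\in B$, and put
$p':=m'(e)$ and $q':=m'(e')$. The map $pum'-(-1)^{|e|(|u|+|p'|)}mup'$ belongs to $P'$. Evaluating it at
$e'$ gives
\begin{equation}\label{comm}
puq'=(-1)^{(|e|+|e'|)(|u|+|p'|)}qup'\quad\text{on }L.
\end{equation}

Let $|e|=|e'|$. Then $puq=qup$ on $L$ for all $u$, by the case $m'=m$. So if $\sum_iu_ipv_i=0$, with
$u_i\in B$ and $v_i\in L$, then $pB\sum_iu_iqv_i=0$, and hence $\sum_iu_iqv_i=0$. Thus $upv\mapsto uqv$
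defines an even endomorphism of $L$, which is a scalar $\alpha$. Now \eqref{comm} gives
$pB(q'-\alpha p')L=0$, so $q'=\alpha p'$ on $L$. This says that $P(e'-\alpha e)L=0$, a contradiction.

Let $|e|\ne|e'|$. Then $|q|=|p|+1$, and $puq=(-1)^{|u|+|p|}qup$ on $L$. Let $v\in B$ be homogeneous.
Applying this rule twice gives $puqvq=(-1)^{|u|+|v|}quqvp$. Applying it once, with $uqv$ in place of $u$,
gives the opposite sign. So $puqvqL=0$ for all $u$ and $v$, whence $qL=0$. Then \eqref{comm} gives
$q'L=0$. So $P(e')L=0$, again a contradiction.

By induction, $P'$ contains all linear maps $E'\to Bs'$, for some homogeneous $s'$ with $s'L\ne0$.
Choose a homogeneous $u$ such that $s:=pus'$ satisfies $sL\ne0$. The map $mus'\in P$ sends $e$ to $\pm s$
and $E'$ into $Bs'$. Subtracting an element of $P'$, we find in $P$ a map that sends $e$ to $\pm s$ and
$E'$ to $0$. As $s\in Bs'$, the claim follows.
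\end{proof}

Let $E\subseteq W$ be a finite-dimensional subspace that maps injectively to $\End(L)$, with homogeneous
basis $x_1,\dots,x_d$. Claim~\ref{mart}, applied to the image of $ByB$ in $\Hom(E,B)$, gives homogeneous
elements $s\in B$ and $\ell_1,\dots,\ell_d\in ByB$ with
\begin{equation}\label{dual}
sL\ne0\qquad\text{and}\qquad\ell_i(x_j)=\delta_{ij}s\ \text{ in }B.
\end{equation}
Choose homogeneous $u_i\in B$ such that $t:=su_1s\cdots u_{k-1}s$ satisfies $tL\ne0$. Then
$\ell_{i_1}u_1\ell_{i_2}\cdots u_{k-1}\ell_{i_k}$ has value $\pm t$ at
$x_{i_1}\otimes\cdots\otimes x_{i_k}$, and value $0$ at the other basis tensors. Hence:
\stm{sep}{for each nonzero $\xi\in E^{\otimes k}$ there exists $a\in A_k$ with $a(\xi)L\ne0$.}
By Claim~\ref{schur} and \eqref{sep}, $\C S_m$ does not act faithfully on $E^{\otimes m}$. So the even
and odd parts of $E$ both have dimension less than $m$. Therefore the image of $W$ in $\End(L)$ has
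dimension less than $2m$, for every simple $L$.

\emph{Now fix a simple module $L$ for which this dimension $d$ is largest}, and let $E\subseteq W$ map
bijectively onto the image of $W$. Write $\kappa:A_2\to B$ for the contraction of the two legs.

\begin{claim}\label{desc}
If $a\in A_2$ is homogeneous and $a(E\otimes E)L=0$, then $\kappa(a)L=0$.
\end{claim}

\begin{proof}
Take $s$ and $\ell_i$ as in \eqref{dual}, and call the leg of each $\ell_i$ also $y$. For homogeneous
$u\in A$, possibly with legs, define
\[
g_u:=suy-\sum_{i=1}^d(-1)^{|x_i|(|u|+1)}\ell_i\,u\,x_i.
\]
Designating the leg $y$, we have $g_u[x_j]=0$ for all $j$, by \eqref{dual}.

Let $L'$ be any simple module with $sL'\ne0$. If $x\in W$ annihilates $L'$, then so does $\ell_i(x)$,
because $\ell_i\in ByB$. Hence all values of $g_u[x]$ annihilate $L'$ for such $x$. It also follows, by
\eqref{dual}, that $x_1,\dots,x_d$ act linearly independently on $L'$. By the maximality of $d$, they
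span the image of $W$ in $\End(L')$. So all values of $g_u$ annihilate $L'$.

Consequently $svg_u\in\NN$ for each $v\in B$. Choose a homogeneous $v$ with $svsL\ne0$, and replace $s$
by $svs$ and $\ell_i$ by $sv\ell_i$. Then \eqref{dual} still holds, and $g_u\in\NN$ for all $u$.

Let $b\in A$ be homogeneous, with a designated leg $y$. By cutting the chords that pass over $y$, we can
write $b$ as a sum of contractions of products $uyu'$. As $g_uu'\in\NN$, Claim~\ref{null} gives
\[
sb\equiv\sum_{i=1}^d(-1)^{|x_i|(|b|+1)}\ell_i\,b[x_i]\pmod\NN.
\]
Apply this to each of the two legs of $a$ in turn, and then contract them, using Claim~\ref{null} again.
For all homogeneous $u,v\in B$ we obtain
\[
susv\,\kappa(a)\equiv\sum_{i,j}\pm\,\kappa(\ell_iu\ell_j)\,v\,a(x_i\otimes x_j)\pmod\NN.
\]
The right-hand side annihilates $L$. Since $sL\ne0$, so does $\kappa(a)$.
\end{proof}

\begin{claim}\label{cas}
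There is an even supersymmetric $R\in E\otimes E$ such that $\kappa_M(a)=a(M(R))$ on $L$, for all $k$,
all $a\in A_{2k}$ and all $M\in\MM_k$.
\end{claim}

\begin{proof}
Let $e$ be a new even vector. Each $a\in A_2$ defines a map $(E\otimes E)\oplus\C e\to B$ by
$\xi+\alpha e\mapsto a(\xi)+\alpha\kappa(a)$. These maps form a sub-bimodule, for which the conclusion of
Claim~\ref{mart} fails, by Claim~\ref{desc}. So there is a nonzero homogeneous $\xi+\alpha e$ with
$(a(\xi)+\alpha\kappa(a))L=0$ for all $a\in A_2$. By \eqref{sep}, $\alpha\ne0$. Then $R:=-\xi/\alpha$ is
even, and $\kappa(a)=a(R)$ on $L$ for all $a\in A_2$. By \eqref{sep}, $R$ is unique. As $\kappa$ is
invariant under exchanging the legs, $R$ is supersymmetric.

For $k>1$, contract all pairs of $M$ but one. The result lies in $A_2$, so on $L$ the last contraction
can be replaced by putting $R$ into that pair of legs. Putting in $R$ commutes with the other
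contractions, so we can proceed by induction on $k$.
\end{proof}

\head{The Lie superalgebra}
Let $x\in E$ be homogeneous, and write
\[
[x\otimes1+1\otimes x,R]=\sum_jp_j\otimes q_j\quad\text{in }\End(L)\otimes\End(L),
\]
with homogeneous $p_j,q_j\in B$, where $|p_j|+|q_j|=|x|$ and the $p_j$ act linearly independently on $L$.
In the second element of \eqref{rels}, put $x$ into the leg and fill the gap with a homogeneous
$u\in B$. By Claim~\ref{cas} we may replace the chord $c$ by $R$. This gives
\[
\sum_j(-1)^{|u||q_j|}p_j\,u\,q_j=0\quad\text{on }L,\text{ for all homogeneous }u\in B.
\]
Let $E'$ be the span of the $p_j$, and let $P\subseteq\Hom(E',B)$ be the sub-bimodule generated by the
inclusion. The last relation remains true if each $p_j$ is replaced by $m(p_j)$, for any $m\in P$. (For
the map $p_j\mapsto(-1)^{|b'||p_j|}bp_jb'$, use the relation with $b'u$ in place of $u$.) So
Claim~\ref{mart} gives a homogeneous $s'$ with $s'L\ne0$ and $s'Bq_jL=0$ for each $j$. Hence each $q_j$
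annihilates $L$.

By \eqref{BN}, the support $\g\subseteq E\subseteq\End(L)$ of $R$ is therefore a metrized Lie
superalgebra with Casimir tensor $R$. By Claim~\ref{cas} and \eqref{rels}, $w_\g(C)$ acts on $L$ as the
scalar $f(C)$. Let $U$ be the subalgebra of $\End(L)$ generated by $\g$, and let $V$ be any simple
$U$-module. Then $V$ is a simple $\g$-module and $f=\psi_\g^V$. This proves (i).

It remains to find the growth rate. Let $\sum_M\alpha_MM$ lie in the kernel of $N_{f,k}$. Then
$\sum_M\alpha_M\kappa_M(a)=0$ for all $a\in A_{2k}$, by the definition of null elements. By
Claim~\ref{cas} and \eqref{sep}, $\sum_M\alpha_MM(R)=0$. So $\rank(N_{f,k})$ is at least the dimension of
the span of the tensors $M(R)$. Under the identification $\g^{\otimes2k}=\End(\g^{\otimes k})$ given by
the metric, these tensors include all permutation operators. So $\rank(N_{f,k})\ge\beta_k(\g)$.
With \eqref{beta} and \eqref{up}, this gives the last assertion. \qed

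\section{Finite-dimensional modules}

\begin{theorem}\label{fin}
For a one-loop weight system $f$, the following are equivalent:
\begin{conds}
\item $f=\psi_\g^V$ for some metrized Lie superalgebra $\g$ and finite-dimensional simple module $V$;
\item there exists $r$ with $\rank(M^\circ_{f,k})\le r^k$ for all $k\ge1$;
\item $\rank(M^\circ_{f,k})<(k-1)!$ for some $k\ge1$;
\item $f$ satisfies some nonzero multilinear polynomial.
\end{conds}
Moreover, {\rm(i)} holds with an ordinary Lie algebra $\g$ and $\dim V\le n$ if and only if $f$ satisfies
the standard identity of degree $2n$.
\end{theorem}

\noindent{\bf Proof.}
Assume (i), and let $R\in S^2(\gl(V))$ be the image of the Casimir tensor. Cut the loop of $S\cdot T$
open at initial point $1$ of $S$. The resulting word acts on $V$ as the scalar $f(S\cdot T)$. For fixed
$T$, this action depends linearly on $\widehat p_R(S)$. So $\rank(M^\circ_{f,k})\le(\dim V)^{2k}$, which
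is (ii). Clearly (ii) implies (iii). If (iii) holds, then the $(k-1)!$ columns that belong to tangles
without chords are linearly dependent. Such a dependence is a polynomial of degree $k-1$ satisfied by
$f$, which is (iv).

Now let $f$ satisfy $h\ne0$, of degree $m$. We first verify condition (iv) of Theorem~\ref{one}, by the
counting argument of Amitsur and Regev \cite{AR}. By Regev's theorem \cite{Re} (see \cite[Ch.~4]{GZ}),
the multilinear polynomials in $N$ variables, modulo the consequences of $h$, form a space of dimension
at most $m^{2N}$. Substituting gap-free words into a multilinear consequence of $h$ gives a null element.

Let $S$ be a gap-free word with legs $y_1,\dots,y_{2j}$. It is a contraction of a product of $4j+1$
words, namely its legs and the pieces before, between and after them. So the $S_{2j}$-orbit of $S$ spans
a subspace of $G_{2j}$ of dimension at most $m^{8j+2}$. On the other hand, $\C\MM_j$ has dimension
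$(2j-1)!!$ and at most $2^j$ irreducible constituents. So for large $j$ some constituent $S^{2\nu}$ has
dimension greater than $m^{8j+2}$. Then $e_{2\nu}S$ is null for every such $S$, and therefore
$S^{2\nu}$ lies in the kernel of $N_{f,j}$.

So Section~\ref{secone} gives $\g$, $U$ and a simple $U$-module $V$ with $f=\psi_\g^V$. The algebra $U$
is spanned by values of gap-free words. Hence its homogeneous elements satisfy $h$, with Koszul signs.
In particular, its even part $U_0$ satisfies $h$ in the ordinary sense.

The even and odd parts of $V$ are simple or zero $U_0$-modules. If one of them has dimension at least
$r$, then by the density theorem $\C^{r\times r}$ is a quotient of a subalgebra of $U_0$. This matrix
algebra has no identity of degree less than $2r$ (see \cite[Ch.~1]{GZ}). So both parts of $V$ have
dimension at most $m/2$, which proves (i).

In the last assertion, necessity is the Amitsur--Levitzki theorem: $\C^{n\times n}$ satisfies the
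standard identity of degree $2n$. Conversely, let $h$ be this identity. Substituting one odd element
$b\in U$ for all variables gives $(2n)!\,b^{2n}=0$. The image of $U$ in $\End(V)$ is a finite-dimensional
simple superalgebra. By the classification of these \cite{Wa}, it contains an odd element that is not
nilpotent, unless $V$ is purely even or purely odd. So the latter holds, and $\dim V\le n$. The odd part
of $\g$ then acts as zero. Hence $f=\psi_{\g_0}^V$, where $\g_0$ is the even part of $\g$, a metrized Lie
algebra. \qed

\section{Uniqueness}

In this section all Lie algebras and modules are ordinary and finite-dimensional.

\begin{theorem}\label{uniq}
Let $\g\subseteq\gl(V)$ and $\g'\subseteq\gl(V')$ be metrized Lie algebras. Suppose that
\begin{conds}
\item $V$ and $V'$ are completely reducible, and $\varphi_\g^V=\varphi_{\g'}^{V'}$ on multiloop diagrams;
or
\item $V$ and $V'$ are irreducible, and $\psi_\g^V=\psi_{\g'}^{V'}$ on one-loop diagrams.
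\end{conds}
Then some linear isomorphism $V\to V'$ carries $\g$ isometrically onto $\g'$.
\end{theorem}

\noindent{\bf Proof.}
Let $R$ and $R'$ be the Casimir tensors, and put $n:=\dim V$.

We first show that the $\GL(V)$-orbit of $R$ is closed. Let $H\subseteq\GL(V)$ be the smallest algebraic
group whose Lie algebra contains $\g$. It has the same invariant subspaces as $\g$, so it is reductive.
It fixes $R$, since $R$ is $\g$-invariant. Luna's criterion \cite{Lu} says that the orbit of a point
fixed by a reductive subgroup $H$ is closed if its orbit under the centralizer of $H$ is closed. The
centralizer of $H$ commutes with $\g$, and so it fixes $R\in\g\otimes\g$. Hence the orbit of $R$ is
closed. The same holds for $R'$.

Assume (i). The value at $\lp$ gives $\dim V'=n$, so we may take $V'=V$. By the first fundamental theorem
of invariant theory, the functions $R\mapsto p_R(C)$ span the invariants on $S^2(\gl(V))$ (see \cite{S}).
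Invariants separate closed orbits, so $R$ and $R'$ are conjugate. As $R$ determines $\g$ and its metric,
we are done.

Assume (ii). We reduce to (i). Take a multiloop diagram with $n^2$ disjoint marked arcs on one of its
loops. Call the alternating sum over all permutations of these arcs a \emph{Capelli sum}. For an
alternating multilinear function $F$ of $n^2$ matrices of order $n$, and any such matrix $t$, one has
\[
\sum_{i=1}^{n^2}F(x_1,\dots,tx_i,\dots,x_{n^2})=n\tr(t)\,F(x_1,\dots,x_{n^2}),
\]
because left multiplication by $t$ has trace $n\tr(t)$. (This way of absorbing traces is due to
Razmyslov \cite{Ra}.) Cut another loop of a Capelli sum open, and let it play the role of $t$.
Repeating this, we see:
\stm{absorb}{for each Capelli sum $D$ there is a linear combination $D^\circ$ of one-loop Capelli sums
such that $p_Q(D)=p_Q(D^\circ)$ for all $Q\in S^2(\gl(n))$.}

By Burnside's theorem, $\g$ generates $\End(V)$. So the Capelli polynomial
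$\sum_\pi\sgn(\pi)\,x_{\pi(1)}u_1\cdots x_{\pi(n^2)}u_{n^2}$, which is not an identity of $\End(V)$, is
nonzero at suitable products $x_i,u_i$ of elements of $\g$. Write this expression on one strand, with a
chord end in place of each factor from $\g$, and lead each chord to a new strand of its own. Since $\g$
is the support of $R$, the resulting linear combination $\tau$ of tangles has $\widehat p_R(\tau)\ne0$.

Now we argue as in \cite{S}. The equivariant map $Q\mapsto\widehat p_Q(\tau)$ has no zero on the closed
orbit of $R$. By the Nullstellensatz and the Reynolds operator, there is an equivariant polynomial map
$q$ with $\tr(\widehat p_R(\tau)q(R))=1$. By the first fundamental theorem, $q$ comes from a linear
combination of tangles. So $p_R(\tau\cdot T)\ne0$ for some tangle $T$. As $\tau\cdot T$ is a Capelli sum,
\eqref{absorb} gives a one-loop Capelli sum $D$ with $p_R(D)\ne0$.

By (ii), also $p_{R'}(D)\ne0$. As $D$ alternates in $n^2$ arcs, this forces $\dim V'\ge n$. By symmetry,
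$\dim V'=n$, and so $p_R$ and $p_{R'}$ agree on one-loop diagrams. For any multiloop diagram $C$, apply
\eqref{absorb} to the Capelli sum $C\sqcup D$. This gives $p_R(C)p_R(D)=p_{R'}(C)p_{R'}(D)$, and hence
$p_R(C)=p_{R'}(C)$. So (i) holds. \qed

\end{document}
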